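# Jordan blocks and the singularities of multiplicity $c$ on a rational plane curve of degree $2c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Kustin, Polini, and Ulrich classified the configurations of multiplicity $c$ singularities on, or infinitely near, a rational plane curve of degree $2c$, and found normal forms for the corresponding Hilbert-Burch matrices. We give a short proof of their theorem in every characteristic. The two columns of the matrix define an endomorphism of a vector space of dimension at most three. Its eigenlines are the points of multiplicity $c$ on the curve, and its Jordan blocks count the infinitely near ones. The seven configurations are therefore the partitions of $0$, $1$, $2$, and $3$, and the normal forms come from a Jordan basis. The same endomorphism yields their gcd criterion, their eleven families of balanced matrices, and their stratification of the space of balanced parameterizations.

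**Table of Contents**

0. Introduction, terminology, and preliminary results.
1. The Expansion Lemma.
2. The Chain Lemma.
3. Jordan blocks and the classification.
4. The gcd criterion and the eleven families.
5. The strata of the space of balanced triples.

## Section 0. Introduction, terminology, and preliminary results.

### Subsection 0.A. Introduction.

Let $\mathcal C$ be a rational plane curve of degree $d=2c\ge4$ over an algebraically closed field $k$, and let $B=k[x,y]$. The memoir [CKPU] studies the singularities of $\mathcal C$ through the syzygies of three forms in $B$ that parameterize it. Its central result is the following classification [CKPU, Theorem 4.8]. In the name of a configuration, commas separate distinct points of the curve and colons mark infinitely near points.

**Theorem 0.1.** *Suppose that a singularity of multiplicity $c$ lies on or infinitely near $\mathcal C$. Then these singularities form one of the six configurations of Table 1. After a linear automorphism of $\mathbb P^2$, the curve is parameterized by the signed maximal minors of a matrix in the corresponding line of the table, with the $Q_i$ linearly independent forms of degree $c$. The points of multiplicity $c$ on the curve are then the listed points. The $i$-th part of the partition is the number of points of multiplicity $c$ equal to or infinitely near the $i$-th listed point.*

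$$
\begin{array}{c|c|c|l}
\text{configuration}&\text{partition}&\text{matrix}&\text{points}\\ \hline
c&(1)&\begin{bmatrix}Q_1&Q_2\\Q_3&Q_4\\0&Q_5\end{bmatrix}\text{ or }\begin{bmatrix}Q_1&Q_2\\Q_3&Q_1\\0&Q_4\end{bmatrix}&[0:0:1]\\ \hline
c,c&(1,1)&\begin{bmatrix}Q_1&Q_2\\Q_3&Q_3\\0&Q_4\end{bmatrix}&[0:0:1],\ [0:1:0]\\ \hline
c:c&(2)&\begin{bmatrix}Q_1&Q_2\\Q_3&Q_4\\0&Q_3\end{bmatrix}&[0:0:1]\\ \hline
c,c,c&(1,1,1)&\begin{bmatrix}Q_1&Q_1\\Q_2&0\\0&Q_3\end{bmatrix}&[0:0:1],\ [0:1:0],\ [1:0:0]\\ \hline
c:c,c&(2,1)&\begin{bmatrix}Q_1&0\\Q_2&Q_3\\0&Q_2\end{bmatrix}&[0:0:1],\ [1:0:0]\\ \hline
c:c:c&(3)&\begin{bmatrix}Q_1&Q_2\\Q_3&Q_1\\0&Q_3\end{bmatrix}&[0:0:1]
\end{array}
$$

**Table 1.** The normal forms.

The proof in [CKPU], which is the only one we know, has four stages.

- The General Lemma computes multiplicities by way of completed local rings.
- The Triple Lemma builds Hilbert-Burch matrices for the first blow-up, and is applied again to reach the second.
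- The BiProj Lemma compares three schemes in order to count the singularities.
- A case analysis by row and column operations sorts all balanced matrices into eleven families, whose invariants are then tabulated.

We organize the proof around one linear map. If $\alpha$ and $\beta$ are suitably chosen columns for the matrix, then the equation $p\alpha=\sigma(p)\beta$ defines a linear map $\sigma$ from a subspace of $k^3$ to $k^3$. The key point is that a blow-up preserves the multiplicity $c$ exactly when a Jordan chain of $\sigma$ can be made one step longer.

Section 1 expresses persistence of multiplicity as a congruence between local coordinates. Section 2 converts that congruence into a Jordan chain by means of a single identity, which treats all neighborhoods at once. Section 3 reads Table 1 from a Jordan basis and completes the proof of Theorem 0.1. The only tools are the Jordan form and the standard fact (0.3) below. We use no completions, no syzygies of blown-up curves, and no genus formula.

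Sections 4 and 5 are not needed for Theorem 0.1. They derive its converse and the companion results of [CKPU] from the same map $\sigma$. We do not treat the parts of the memoir on space curves, ramification, conductors, or quartics.

Several ingredients have earlier sources.

- The formula for multiplicities in Observation 2.1 goes back to Song, Chen, and Goldman [SCG] and to Chen, Wang, and Liu [CWL]. We reproduce the short proof of Busé and D'Andrea [BD, Proposition 2.1].
- That a point of multiplicity $c$ forces balanced syzygies is due to Ascenzi [A]; see also [GHI, Section 2.3].
- The Expansion Lemma is a form of the first steps of the classical Hamburger-Noether expansion [Ca].
- Invariant factors of resultant matrices are known to detect infinitely near singularities [BD], [JG], as conjectured in [CWL]. Those papers use different matrices, and we do not use their main theorems.
- The linear algebra in Sections 3 and 4 is a small case of Kronecker's theory of pencils [Ga, Chapter XII]; compare [LS]. We prove what we need directly.
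- An eigenvalue is used in [CKPU, Observation 4.12] to produce a zero entry, and our Theorem 3.3 is equivalent, by Proposition 4.1, to [CKPU, Theorem 3.22(2),(3)].

Our contribution is the direct link between blow-ups and Jordan chains, and the derivation of the classification from it.

### Subsection 0.B. Terminology.

We write $B_i$ for the forms of degree $i$. A triple $g=(g_1,g_2,g_3)\in B_d^3$ is *true* if its entries have no common factor and the morphism $\Psi:\mathbb P^1\to\mathbb P^2$ that it defines is birational onto its image. Every rational plane curve of degree $d$ is the image of a true triple.

All matrices $\varphi=[\alpha\ \beta]$ are $3\times2$, with entries in $B_c$. The triple of signed maximal minors is the cross product $g=\alpha\times\beta$, so $g\alpha=g\beta=0$. We say that $\varphi$ *parameterizes* $\mathcal C$ if $g$ is true and has image $\mathcal C$.

Elements of $k^3$ are row vectors, and a nonzero one also denotes a point of $\mathbb P^2$. The multiplicity of a curve at $p$ is $m_p$. For a singular point $p$, let $\nu(p)$ be the number of points of multiplicity $m_p$ that are equal to or infinitely near $p$.

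### Subsection 0.C. Preliminary results.

**(0.2)** Let $\chi\in\operatorname{GL}_3(k)$ have rows $r_1,r_2,r_3$, and let $\xi\in\operatorname{GL}_2(k)$. We call $\chi\varphi\xi$ *equivalent* to $\varphi$. Its signed minors are a nonzero scalar times $g\chi^{-1}$. Thus column operations do not change the curve, and passing to the rows $r_1\varphi,r_2\varphi,r_3\varphi$ applies the linear automorphism that takes $r_1,r_2,r_3$ to the coordinate points.

**(0.3)** If $(\mathcal O,\mathfrak m)$ is a Noetherian local domain and $S$ is a finitely generated $\mathcal O$-module of rank one, then $S$ and $\mathcal O$ have the same Samuel multiplicity with respect to $\mathfrak m$ [M, Theorem 14.8].

## Section 1. The Expansion Lemma.

This section is local. We show that the multiplicity of a point survives blow-ups for exactly as long as one coordinate can be expanded in powers of the other with constant coefficients.

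**Data 1.1.** Let $\mathcal C$ be a curve on a smooth surface, $\Psi:\mathbb P^1\to\mathcal C$ a birational morphism, and $p\in\mathcal C$ a singular point with local ring $(\mathcal O,\mathfrak m)$. Let $S$ be the ring of rational functions on $\mathbb P^1$ that are regular at every point of $\Psi^{-1}(p)$. Local coordinates $u,v$ of the surface at $p$ are *adapted* if $v\in uS$, that is, if $\mathfrak mS=uS$.

Since the fiber is finite, any local coordinates become adapted after a general linear change. The ring $S$ is a principal ideal domain, finite and of rank one over $\mathcal O$. Hence $\dim_kS/\mathfrak m^nS=n\dim_kS/\mathfrak mS$, and (0.3) gives, at any point of the curve,

$$m_p=\dim_kS/\mathfrak mS.\tag{1.2}$$

**Lemma 1.3 (The Expansion Lemma).** *Adopt Data 1.1, with $u,v$ adapted. Every point infinitely near $p$ has multiplicity at most $m_p$. For $e\ge1$, one has $\nu(p)\ge e$ if and only if*

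$$v\equiv f(u)\pmod{u^eS}$$

*for some polynomial $f$ over $k$ with $f(0)=0$.*

*Proof.* Put $v_1=v/u\in S$. The points in the first neighborhood of $p$ lie in the chart of the blow-up with coordinates $u,v_1$. By (1.2), such a point $p'=(0,a)$ satisfies

$$m_{p'}=\dim_kS/(u,v_1-a)S\le\dim_kS/uS=m_p.$$

Iterating gives the first assertion.

Equality holds exactly when $v_1-a\in uS$. In that case $p'$ is the only point in the first neighborhood, its ring is again $S$, the coordinates $u,v_1-a$ are adapted, and $\nu(p)=\nu(p')+1$. If equality holds for no $a$, then $\nu(p)=1$.

The second assertion is trivial for $e=1$. By induction, $\nu(p)\ge e+1$ if and only if $v_1-a\equiv f_1(u)\pmod{u^eS}$ for some $a\in k$ and some $f_1$ with $f_1(0)=0$. Multiply by $u$ to finish. ∎

**Corollary 1.4.** *Let $\mathcal C$ be a rational plane curve of degree $2c$. If a point of multiplicity $c$ is infinitely near $p\in\mathcal C$, then $m_p=c$.*

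*Proof.* Take adapted affine coordinates $u,v$ at $p$. By Lemma 1.3, some point $p'=(0,a)$ in the first neighborhood has $c\le m_{p'}\le m_p$. The line $v=au$ meets $\mathcal C$ at most $2c$ times, counted with multiplicity, and $v-au=u(v_1-a)$. Therefore

$$2c\ge\dim_kS/uS+\dim_kS/(v_1-a)S\ge m_p+m_{p'}.$$

So $m_p=c$. ∎

## Section 2. The Chain Lemma.

In this section $\mathcal C$ is a rational plane curve of degree $2c$. Observation 2.1 produces the matrix $\varphi$ and locates the points of multiplicity $c$ on the curve. Lemma 2.2 counts the points of multiplicity $c$ infinitely near them.

**Observation 2.1.**

1. *If $\mathcal C$ has a point of multiplicity $c$, then some matrix $\varphi$ parameterizes $\mathcal C$.*
2. *If $\varphi=[\alpha\ \beta]$ parameterizes $\mathcal C$ and $p\in\mathbb P^2$, then $p\varphi\ne0$ and $m_p=\deg\gcd(p\alpha,p\beta)$. In particular, $m_p=c$ if and only if $p\alpha$ and $p\beta$ are linearly dependent.*

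*Proof.* By (0.2) we may assume in both parts that the point is $p=[0:0:1]$. Then (1.2) says that $m_p=\deg\gcd(g_1,g_2)$.

(1) Write $g_1=\alpha_2Q$ and $g_2=-\alpha_1Q$, with $Q\in B_c$ and with $\alpha_1,\alpha_2\in B_c$ coprime. The map $B_c^2\to B_{2c}$ given by $(\beta_1,\beta_2)\mapsto\alpha_1\beta_2-\alpha_2\beta_1$ has a one-dimensional kernel, so it is onto by a dimension count. Choose $(\beta_1,\beta_2)$ mapping to $g_3$, and put $\alpha_3=0$ and $\beta_3=Q$.

(2) The minors $g_1,g_2$ lie in the ideal $(\alpha_3,\beta_3)$. So this ideal is nonzero, and $\gcd(\alpha_3,\beta_3)$ divides $\gcd(g_1,g_2)$. Conversely, $\gcd(g_1,g_2)$ is prime to $g_3$, so it divides $\alpha_3$ and $\beta_3$ because $g\alpha=g\beta=0$. ∎

**Lemma 2.2 (The Chain Lemma).** *Let $\varphi=[\alpha\ \beta]$ parameterize $\mathcal C$, and let $p\ne0$ satisfy $p\alpha=0$. Then $\nu(p)\ge e$ if and only if there are vectors $p_0=p,\ p_1,\dots,p_{e-1}$ in $k^3$ with*

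$$p_i\alpha=p_{i-1}\beta\qquad\text{for }1\le i<e.$$

*Proof.* The case $e=1$ is trivial, so let $e\ge2$. By (0.2) we may assume that $p=(0,0,1)$ and that $u=g_1/g_3$ and $v=g_2/g_3$ are adapted. Put $Q=\beta_3$. Since $\alpha_3=0$, we have $g_1=\alpha_2Q$ and $g_2=-\alpha_1Q$. By Observation 2.1, $Q=\gcd(g_1,g_2)$.

View forms of degree $c$ as elements of $S$ by dividing them by a fixed form of degree $c$ with no zero on $\Psi^{-1}(p)$. Then $uS=\mathfrak mS=QS$, and so

$$\alpha_2\text{ is a unit of }S,\qquad\text{and a form }H\in B_c\text{ lies in }uS\text{ only if }H\in kQ.\tag{2.3}$$

Let $R=k[\varepsilon]/(\varepsilon^e)$. A *solution* is a pair $(P,\tau)\in R^3\times\varepsilon R$ such that

$$P(0)=p\qquad\text{and}\qquad P(\alpha-\tau\beta)=0\ \text{ in }B_c\otimes R.$$

Writing $P=\sum p_i\varepsilon^i$, we see that a chain as in the statement is the same as a solution with $\tau=\varepsilon$.

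*Step 1. We have $\nu(p)\ge e$ if and only if there is a solution with $P=(\varepsilon,f,1)$ for some $f\in\varepsilon R$.*

For $f,\tau\in\varepsilon R$, put $F=(\varepsilon,f,1)(\alpha-\tau\beta)$. Substitute $u$ for $\varepsilon$ and subtract the relation $(u,v,1)(\alpha-\tau(u)\beta)=0$. The result is

$$F(u)=\bigl(f(u)-v\bigr)\bigl(\alpha_2-\tau(u)\beta_2\bigr)\quad\text{in }S/u^eS.\tag{2.4}$$

The second factor is a unit, by (2.3). So if $F=0$, then $v\equiv f(u)$, and Lemma 1.3 gives $\nu(p)\ge e$.

Conversely, let $\nu(p)\ge e$, and take $f$ from Lemma 1.3. Then (2.4) shows that $F(u)=0$ for every choice of $\tau$. Suppose $F\neq0$, with lowest term $\varepsilon^iH$. Here $1\le i<e$, because $F(0)=p\alpha=0$. Since $F(u)=0$, we have $u^iH\in u^{i+1}S$. So $H=aQ$ for some $a\in k$, by (2.3). As $p\beta=Q$, replacing $\tau$ by $\tau+a\varepsilon^i$ cancels this term and changes only higher ones. After finitely many such corrections, $F=0$.

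*Step 2. There is a solution with $P=(\varepsilon,f,1)$ if and only if there is one with $\tau=\varepsilon$.*

Solutions remain solutions when $P=(P_1,P_2,P_3)$ is divided by the unit $P_3$, and when an automorphism of $R$ is applied. So it suffices to show that, for any solution, $P_1$ generates $\varepsilon R$ if and only if $\tau$ does. The coefficient of $\varepsilon$ in the defining equation is

$$P_1'(0)\,\alpha_1+P_2'(0)\,\alpha_2=\tau'(0)\,Q.$$

The forms $\alpha_1,\alpha_2$ are linearly independent, since $\mathcal C$ is not a line. So $P_1'(0)\ne0$ forces $\tau'(0)\ne0$. The forms $Q,\alpha_2$ are linearly independent by (2.3). So $\tau'(0)\ne0$ forces $P_1'(0)\ne0$. ∎

## Section 3. Jordan blocks and the classification.

We now define $\sigma$. Theorem 3.3 identifies the configuration of singularities with its Jordan type, and Lemma 3.4 finds the normal form for each type. Together they prove Theorem 0.1.

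**Data 3.1.** Let $\varphi=[\alpha\ \beta]$ have maximal minors with no common factor, and assume that the entries of $\beta$ are linearly independent. Let $\mu$ be the dimension of the span of the six entries of $\varphi$. Define

$$D=\{p\in k^3\mid p\alpha\in k^3\beta\},\qquad\sigma:D\to k^3,\qquad p\alpha=\sigma(p)\beta.$$

Let $W$ be the largest subspace of $D$ that $\sigma$ maps into itself, namely the sum of all such subspaces. The *type* of $\varphi$ is the partition of $\dim W$ formed by the sizes of the Jordan blocks of $\sigma|_W$.

If $\varphi$ parameterizes a curve, then the assumption on $\beta$ holds after a general column operation. Indeed, a combination of the columns with dependent entries is killed by some $p\ne0$, and $p$ is a singular point by Observation 2.1. There are finitely many singular points. Each kills at most one combination, up to a scalar, because $p\varphi\ne0$.

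**Observation 3.2.** *Adopt Data 3.1. Then $\dim D=6-\mu$, and $\sigma|_W$ has only one Jordan block for each eigenvalue.*

*Proof.* The graph of $\sigma$ is the kernel of the map $k^3\oplus k^3\to B_c$ given by $(p,p')\mapsto p\alpha-p'\beta$, and this map has rank $\mu$.

If two independent vectors killed $\alpha-\lambda\beta$, then $\varphi$ would be equivalent to a matrix with two zeros in one column. The remaining entry of that column would divide every minor, which is impossible. ∎

**Theorem 3.3.** *Adopt Data 3.1, and assume that $\varphi$ parameterizes $\mathcal C$. The points of multiplicity $c$ on $\mathcal C$ are the eigenlines of $\sigma|_W$. For each such point $p$, the size of the corresponding Jordan block is $\nu(p)$.*

*Proof.* For $p\neq0$ we have $p\beta\ne0$. By Observation 2.1, $m_p=c$ if and only if $p\alpha=\lambda p\beta$ for some $\lambda\in k$, that is, $\sigma(p)=\lambda p$.

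Apply Lemma 2.2 to $[\alpha-\lambda\beta\ \ \beta]$. Its equations say that the $p_i$ lie in $D$ and that $(\sigma-\lambda)p_i=p_{i-1}$. Such vectors span a stable subspace, so they lie in $W$ and form a Jordan chain. By Observation 3.2, the greatest length of a chain beginning with $p$ is the size of the block for $\lambda$. ∎

**Lemma 3.4.** *Adopt Data 3.1, with $W\ne0$. Then $\varphi$ is equivalent to a matrix in the line of Table 1 labeled by its type, with the $Q_i$ linearly independent. The equivalence takes the eigenlines, in order of decreasing block size, to the listed points.*

*Proof.* We have $\dim W\le\dim D=6-\mu$ and $\mu\ge3$. Moreover, $\mu=3$ implies $W=D=k^3$. Hence $\mu=3$ if $\dim W=3$, $\mu=4$ if $\dim W=2$, and $\mu\in\{4,5\}$ if $\dim W=1$. Each matrix obtained below is written with exactly $\mu$ letters $Q_i$. These span a space of dimension $\mu$, so they are independent.

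Replacing $\alpha$ by $\alpha-\lambda\beta$ replaces $\sigma$ by $\sigma-\lambda$. So we may assume that a largest block has eigenvalue $0$. Write its Jordan basis as $\cdots\mapsto p''\mapsto p'\mapsto p\mapsto0$. Let $q$ and $q'$ be eigenvectors for the other eigenvalues $\lambda$ and $\lambda'$, when these exist. Let $r,r'$ denote vectors that complete a basis of $k^3$.

Make the following choices of rows, as in (0.2), and of columns. Since $z\varphi=[\sigma(z)\beta\ \ z\beta]$ for $z\in D$, they produce the zeros and the repeated entries shown in Table 1.

$$
\begin{array}{l|l|l}
\text{type}&\text{rows}&\text{columns}\\ \hline
(3)&p'',\ p',\ p&\alpha,\ \beta\\
(2,1)&q,\ p',\ p&\alpha,\ \beta-\alpha/\lambda\\
(1,1,1)&q',\ q,\ p&\alpha,\ \frac{\lambda'}{\lambda-\lambda'}(\lambda\beta-\alpha)\\
(2)&r,\ p',\ p&\alpha,\ \beta\\
(1,1)&r,\ q,\ p&\alpha,\ \lambda\beta\\
(1),\ \mu=5&r,\ r',\ p&\alpha,\ \beta\\
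(1),\ \mu=4&z,\ \sigma(z),\ p&\alpha,\ \beta
\end{array}
$$

In the last line, $z$ is any vector with $D=\langle p,z\rangle$. Since $W\ne D$, we have $\sigma(z)\notin D$, so these three rows form a basis. ∎

**Proof of Theorem 0.1.** By Corollary 1.4, every singularity of multiplicity $c$ is equal to or infinitely near a point of multiplicity $c$ on $\mathcal C$. In particular, such a point exists. By Observation 2.1, some $\varphi$ parameterizes $\mathcal C$, and we may assume that it satisfies Data 3.1.

By Theorem 3.3, the numbers $\nu(p)$ are the parts of the type of $\varphi$. The type is a partition of $1$, $2$, or $3$, which gives the six configurations. Lemma 3.4 and (0.2) give the matrices and the positions of the points. ∎

## Section 4. The gcd criterion and the eleven families.

This section recovers [CKPU, Theorem 3.22(2)–(4)], the converse of Theorem 0.1, and [CKPU, Theorem 4.9].

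For $\varphi=[\alpha\ \beta]$, let $A(s,t)$ be the $(c+1)\times3$ matrix whose columns are the coefficient vectors of the entries of $s\alpha+t\beta$. Let $\Delta_\varphi$ be the gcd of its $3\times3$ minors, defined up to a scalar. Row operations on $\varphi$ do not change $\Delta_\varphi$, and column operations change it by an invertible linear substitution.

**Proposition 4.1.** *Adopt Data 3.1. Then $\Delta_\varphi=\det(s\,\sigma|_W+t)$.*

*Proof.* Neither side vanishes at $(s,t)=(0,1)$. Fix $\lambda\in k$. By Observation 3.2, the matrix $A(1,-\lambda)$ has rank at least two. So the Smith form of $A(1,-\lambda-\varepsilon)$ over $k[\varepsilon]_{(\varepsilon)}$ has diagonal $1,1,\varepsilon^n$, where $n$ is the order of $\Delta_\varphi$ at $(1,-\lambda)$.

Thus $n$ is the largest integer such that some vector with nonzero constant term kills $\alpha-\lambda\beta-\varepsilon\beta$ modulo $\varepsilon^n$. The coefficients of such vectors are exactly the Jordan chains for $\lambda$. So $n$ is the size of the block for $\lambda$, or $0$ if there is none. ∎

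**Corollary 4.2.** *If $\varphi$ parameterizes $\mathcal C$, then the distinct linear factors of $\Delta_\varphi$ correspond to the points $p\in\mathcal C$ of multiplicity $c$, and their exponents are the numbers $\nu(p)$. If $\varphi$ is a matrix of Table 1 with the $Q_i$ independent, then $\mathcal C$ has the configuration named in that line.*

*Proof.* The first assertion combines Theorem 3.3 and Proposition 4.1. For the second, extend the $Q_i$ to a basis of $B_c$ and compute. In the order of the table, the seven matrices have

$$\Delta_\varphi=t,\quad t,\quad t(s+t),\quad t^2,\quad st(s+t),\quad st^2,\quad t^3.\qquad ∎$$

**Corollary 4.3.** *Let $c\ge1$, and let $k$ be any field in which all quadratic and cubic polynomials have roots. If the maximal minors of $\varphi$ have no common factor, then $\varphi$ is equivalent to a matrix of exactly one of eleven shapes, with the $Q_i$ independent. These are the seven shapes of Table 1 and*

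$$
\begin{bmatrix}Q_1&Q_2\\Q_3&Q_4\\Q_5&Q_6\end{bmatrix},\quad
\begin{bmatrix}Q_1&Q_2\\Q_3&Q_4\\Q_5&Q_1\end{bmatrix},\quad
\begin{bmatrix}Q_1&Q_2\\Q_2&Q_3\\Q_3&Q_4\end{bmatrix},\quad
\begin{bmatrix}Q_1&0\\Q_2&Q_1\\0&Q_2\end{bmatrix}.
$$

*Proof.* The four new shapes have $\Delta_\varphi=1,1,1,0$. So $\mu$ and the factorization of $\Delta_\varphi$ distinguish all eleven. It remains to show that one of them is reached.

Suppose $\mu\ge3$. We claim that some combination of the columns has independent entries. If $\alpha-\beta$, $\beta$, and $\alpha$ all fail, let nonzero vectors $r_1,r_2,r_3$ kill them, respectively. The vectors $r_2,r_3$ are independent, since no row can vanish. If $r_1$ were in their span, then $r_2\alpha$ and $r_3\beta$ would be proportional and would divide every minor. So the $r_i$ form a basis, in which the rows of $\varphi$ are $[Q_1\ Q_1]$, $[Q_2\ 0]$, and $[0\ Q_3]$. The field is infinite, and $\alpha-\lambda\beta$ has independent entries for $\lambda\ne0,1$. This proves the claim.

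We may now adopt Data 3.1. Lemma 3.4 needs only that the characteristic polynomial of $\sigma|_W$ splits, so it covers the case $W\ne0$. If $W=0$, then $\mu\ge4$, and there are three possibilities.

- If $\mu=6$, then $\varphi$ has the first new shape.
- If $\mu=5$, write $D=\langle z\rangle$ and use the rows $z,r,\sigma(z)$, where $r$ completes a basis.
- If $\mu=4$, choose $z\ne0$ in the plane $D$ with $\sigma(z)\in D$. Since $W=0$, the vectors $\sigma^2(z),\sigma(z),z$ form a basis. Use them as the rows.

For $\mu\le2$ we argue as in [CKPU]. No row is zero and no column has two zeros, so row operations give the rows $[Q_1\ aQ_1]$, $[Q_2\ bQ_1]$, and $[0\ Q_2]$, with $Q_1,Q_2$ independent. Subtract $a$ times the first column from the second, and add $a$ times the third row to the second row. Now $b\ne0$, since otherwise $Q_2$ divides every minor. Multiplying the first row by $b$ gives the last shape. ∎

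## Section 5. The strata of the space of balanced triples.

Again $k$ is algebraically closed and $c\ge2$. We recover [CKPU, Theorems 6.10, 6.13, and 6.14], with one dimension count for all strata.

Let $\mathbb B_d$ be the set of true triples of the form $\alpha\times\beta$. For a partition $\pi=(\pi_1,\dots,\pi_\ell)$ of $w\le3$, let $\Sigma_\pi\subseteq\mathbb B_d$ consist of the triples whose curve has configuration $\pi$. Order the partitions by

$$(3)<(2,1)<\{(2),\ (1,1,1)\}<(1,1)<(1)<\emptyset,$$

with the two in braces incomparable. Put $T_\pi=\bigcup_{\pi'\le\pi}\Sigma_{\pi'}$.

**Theorem 5.1.** *The set $T_\pi$ is closed and irreducible in $\mathbb B_d$, and*

$$\dim T_\pi=6c+3-w(c-1)+\ell.$$

*If $c\ge3$, then $\Sigma_\pi$ is open and dense in $T_\pi$.*

*Proof.* We first pass from triples to matrices, as in [CKPU, Section 5]. A triple with no common factor is true exactly when no nonzero form of degree $d-1$ vanishes on it. By the Hilbert-Burch theorem [E, Theorem 20.15], its syzygy module is free on two generators whose degrees sum to $d$ and whose cross product is a scalar multiple of the triple. Hence a true triple lies in $\mathbb B_d$ exactly when it has no syzygy of degree $c-1$. All these conditions are open.

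So $\mathbb B_d$ is open in $B_d^3$, and the set $X$ of matrices that parameterize a curve and satisfy Data 3.1 is open in $B_c^6$. The map $\Phi:X\to\mathbb B_d$ given by $\Phi(\varphi)=\alpha\times\beta$ is onto. Its fibers are nonempty open subsets of $\operatorname{SL}_2(k)$-orbits and have dimension three.

The map $\Phi$ also has local sections. The syzygies of degree $c$ form a vector bundle of rank two on $\mathbb B_d$. Extend a given $\varphi\in X$ to a local frame, and rescale $\alpha$ so that $\alpha\times\beta=g$.

Let $Y_\pi$ be the set of tuples consisting of

- a matrix $\varphi\in X$,
- a flag $0=U_0\subset U_1\subset\dots\subset U_w\subseteq k^3$ with $\dim U_i=i$, and
- scalars $\lambda_1,\dots,\lambda_\ell$, not necessarily distinct,

such that

$$U_i(\alpha-a_i\beta)\subseteq U_{i-1}\beta\qquad\text{for }1\le i\le w.\tag{5.2}$$

Here $a_1,\dots,a_w$ is the list in which each $\lambda_j$ is repeated $\pi_j$ times.

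Condition (5.2) says that the flag is $\sigma$-stable, with successive eigenvalues $a_i$. Such a flag exists exactly when $\prod(t-\lambda_j)^{\pi_j}$ divides the characteristic polynomial of $\sigma|_W$. This happens for some choice of the $\lambda_j$ exactly when the type of $\varphi$ is at most $\pi$. By Theorem 3.3, the image of $Y_\pi$ in $X$ is therefore $\Phi^{-1}(T_\pi)$.

This image is closed. Indeed, we may let the $\lambda_j$ range over $\mathbb P^1$, because the value $\infty$ would require $U_i\beta\subseteq U_{i-1}\beta$, which is impossible. So $Y_\pi$ is closed in the product of $X$ with a projective variety. The local sections of $\Phi$ now show that $T_\pi$ is closed.

The map $Y_\pi\to X$ has finite fibers, since an endomorphism with one block for each eigenvalue has finitely many stable subspaces.

The set $Y_\pi$ is not empty. Take the last matrix of Table 1 with $(Q_1,Q_2,Q_3)=(x^c,xy^{c-1},y^c)$. Its minors have no common factor and equal $(1,-x^c,x^{2c}-x)$ at $y=1$. They determine $x$ rationally, so they form a true triple. This triple lies in $\Sigma_{(3)}\subseteq T_\pi$ by Corollary 4.2.

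Now fix $\beta$ with independent entries, the flag, and the $\lambda_j$. The columns $\alpha$ satisfying (5.2) form an affine space of dimension $\sum_{i\le w}(i-1)+(3-w)(c+1)$. The flags form an irreducible variety of dimension $\sum_{i\le w}(3-i)$. Thus $Y_\pi$ is a nonempty open subset of an affine bundle over an irreducible base, and

$$\dim Y_\pi=3(c+1)+\ell+2w+(3-w)(c+1).$$

Hence $T_\pi$ is irreducible of dimension $\dim Y_\pi-3$, which is the stated value.

From $(3)$ up to $\emptyset$, these dimensions are

$$3c+7,\quad3c+8,\quad\{4c+6,\ 3c+9\},\quad4c+7,\quad5c+5,\quad6c+3.$$

For $c\ge3$ they increase strictly along the order. So $\Sigma_\pi$ is obtained from $T_\pi$ by removing finitely many closed sets of smaller dimension, and is therefore open and dense in $T_\pi$. ∎
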